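# Singular steady Navier–Stokes flows from lattices of small vortices: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashkarian, Bhargava, Gismondi and Novack proved that the stationary Navier–Stokes equations on $\mathbb T^2$ have nontrivial solutions lying in $L^{2-\epsilon}\cap\dot H^{-\epsilon}$ for every $\epsilon\in(0,1)$. We give a short, self-contained proof that uses concentration in place of oscillation. The error is approximated by Dirac masses, and each mass is cancelled by one rescaled vortex. A small variation gives solutions in all the scaling-critical spaces $B^{2/p-1}_{p,q}$ with $q>2$.

## 1. Introduction

### The theorem

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ consider
$$
\operatorname{div}(u\otimes u)-\Delta u+\nabla p=0,\qquad \operatorname{div}u=0. \tag{NS}
$$
We use the notion of solution from [1]. For $j\ge0$, let $P_j$ be the Littlewood–Paley projection with symbol $\varphi(2^{-j}k)$. As in [1], the cutoff $\varphi$ is supported in $\{6/7\le|\xi|\le2\}$ and equals $1$ on $\{1\le|\xi|\le12/7\}$. Write
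$$
\|F\|_{\dot H^s}^2=\sum_{k\ne0}|k|^{2s}|\hat F(k)|^2 .
$$
This seminorm ignores constants, and we identify an element of $\dot H^s$ with its mean-zero representative.

**Definition** ([1]). A real, mean-zero, divergence-free field $u$ in a negative Sobolev space is a *weak paraproduct solution* of (NS) if, for some $s\in\mathbb R$,
$$
\sum_{j,j'\ge0}\|P_ju\otimes P_{j'}u\|_{\dot H^s}<\infty, \tag{1}
$$
and the sum $u\otimes u:=\sum_{j,j'}P_ju\otimes P_{j'}u\in\dot H^s$ satisfies
$$
\langle u\otimes u,\nabla\phi\rangle+\langle u,\Delta\phi\rangle=0 \tag{2}
$$
for every smooth divergence-free field $\phi$.

**Theorem 1** (the main theorem of [1]). *There are nonconstant weak paraproduct solutions of (NS) in*
$$
\bigcap_{\epsilon\in(0,1)}L^{2-\epsilon}(\mathbb T^2)\cap\dot H^{-\epsilon}(\mathbb T^2).
$$

As in [1], we obtain (1) with $s=-2$.

### Previous results

Lemarié-Rieusset [2] constructed the first nontrivial steady solutions on $\mathbb T^2$, in $H^{-1}\cap \mathrm{BMO}^{-1}$. He also showed that mean-zero solutions in $L^{2,1}$, and hence those in $L^p$ with $p>2$, vanish. Christ [3] had earlier constructed time-dependent solutions below $L^2$.

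Theorem 1 was proved in [1]. Cheskidov and Hou [4] extended it to all dimensions $d\ge2$, all positive powers of the Laplacian and all Besov spaces of negative smoothness. For $d\ge3$, Fujii [5] constructed steady solutions in critical Besov spaces, including $\dot B^0_{d,q}$ with $q>2$. To my knowledge, the unforced problem in $L^2(\mathbb T^2)$ is open; see [6] for nonuniqueness in $L^2(\mathbb R^2)$ with a force.

The two proofs of Theorem 1 that I know, [1] and [4], use intermittent convex integration. Their increments are sums, over several directions, of products
$$
(\text{amplitude})\times(\text{intermittent Mikado flow})\times(\text{faster plane wave}).
$$
In [1] the amplitudes come from a geometric lemma, the first two factors are truncated in frequency, and a corrector restores incompressibility. One must then estimate the corrector terms, the truncation tails, the interactions between directions, and two kinds of oscillation error, each with its own product lemma.

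### What is new

The main contribution is a proof of Theorem 1 in which none of those objects or error terms occurs. The error only has to be small in $\dot H^{-2}$. In that norm a function can be replaced by finitely many Dirac masses, and the building blocks need not solve the Euler equations, even approximately. So we take as increment
$$
\sum_{z\in N^{-1}\mathbb Z^2}\lambda V_z\big(\lambda(x-z)\big),
$$
with one elliptical vortex at each lattice point. This field is exactly divergence free and lies in exactly one dyadic shell. As $\lambda\to\infty$, scaling alone shows that it tends to zero in $L^p$ for $p<2$, while its tensor square tends to the prescribed Dirac masses.

Sections 2 and 3 contain the whole proof and use no result from the papers cited. In Section 4 the same lemma gives a stronger statement.

**Theorem 2.** *The solutions in Theorem 1 can be chosen in $B^{2/p-1}_{p,q}(\mathbb T^2)$ for all $1\le p\le\infty$ and $2<q<\infty$ simultaneously. That is,*
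$$
\sum_{j\ge0}\Big(2^{j(2/p-1)}\|P_ju\|_{L^p}\Big)^q<\infty .
$$

For $p<2$ this is positive smoothness, for example $u\in B^1_{1,q}$, which appears to be new for (NS) on $\mathbb T^2$. For $p\le2$ the index $2/p-1$ cannot be raised, since $u$ would then lie in $L^r$ for some $r>2$. We do not recover the additional $L^\infty$-based Besov bounds of [1] and [4], which are not part of Theorem 1.

### Borrowed ideas

The outer iteration is the Nash-type scheme used in [1]: add one dyadic block at a time, measure the error in $\dot H^{-2}$, and shift it by a large multiple of the identity. The concentration of the energy of a rescaled planar vortex into a Dirac mass goes back to DiPerna and Majda [7]. Arrays of such vortices appear in work of Greengard and Thomann [8]. Section 4 spreads an increment over many shells, a device used in [5].

## 2. Cancelling a stress with vortices

From now on $\|\cdot\|$ denotes $\|\cdot\|_{\dot H^{-2}}$. Since $\sum_{k\neq0}|k|^{-4}<\infty$, we have two facts.

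* **(A)** $\|F\|\le C\|F\|_{L^1}$.
* **(B)** If finite measures $F_n$ converge weakly to $F$, that is, against continuous functions, then $\|F_n-F\|\to0$. Indeed, the Fourier coefficients converge and are uniformly bounded, so dominated convergence applies.

Let $\Omega=\{\xi\in\mathbb R^2:1<|\xi|<12/7\}$. A *vortex* is a real divergence-free Schwartz field on $\mathbb R^2$ whose Fourier transform is supported in $\Omega$. A *$j$-block* is a real divergence-free trigonometric polynomial on $\mathbb T^2$ whose frequencies lie in $2^j\Omega$. A $j$-block $w$ has mean zero, and it satisfies $P_jw=w$ and $P_iw=0$ for $i\ne j$.

**Lemma 3.** *If a symmetric matrix $A$ is close enough to $I$, then there is a vortex $V$ with $\int_{\mathbb R^2}V\otimes V=A$.*

*Proof.* Take a nonzero real radial function $\hat\psi\in C_c^\infty(\Omega)$, and let $U=\nabla^\perp\psi$. By radial symmetry $\int U\otimes U$ is a positive multiple of $I$, and we normalize it to be $I$. With $L=A^{1/2}$, put
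$$
V(x)=(\det L)^{-1/2}\,L\,U(L^{-1}x).
$$
Then $\operatorname{div}V=0$ and $\int V\otimes V=LL^T=A$. Moreover $\hat V$ is supported in $L^{-1}\operatorname{supp}\hat\psi$, which lies in $\Omega$ when $A$ is close to $I$. ∎

**Lemma 4.** *Let $R$ be a continuous field of real symmetric matrices on $\mathbb T^2$, and let $\eta>0$. There are $j$-blocks $v_j$, $j\ge0$, and a constant $C=C(R,\eta)$ such that*
$$
\|v_j\|_{L^p}\le C\,2^{j(1-2/p)}\qquad(1\le p\le\infty), \tag{3}
$$
*and*
$$
\|R+v_j\otimes v_j\|<\eta\qquad\text{for all large } j. \tag{4}
$$

*Proof.* **Replace the stress by Dirac masses.** Choose $M>0$ so large that Lemma 3 applies to $I-R(x)/M$ for every $x$. Set $S=MI-R$. For $N\in\mathbb N$, let
$$
\Gamma=N^{-1}\mathbb Z^2,\qquad \mu=N^{-2}\sum_{z\in\Gamma/\mathbb Z^2}S(z)\,\delta_z .
$$
Riemann sums of continuous functions converge, so $\mu\to S$ weakly as $N\to\infty$. Since $\|\cdot\|$ ignores constants, (B) lets us fix $N$ with
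$$
\|R+\mu\|=\|\mu-S\|<\eta .
$$
In the rest of this proof, constants may depend on these choices but not on $j$.

**Put a vortex at each mass.** Multiplying the vortices of Lemma 3 by $\sqrt M/N$, we get vortices $V_z$, depending only on $z\in\Gamma$ modulo $\mathbb Z^2$, with
$$
\int_{\mathbb R^2} V_z\otimes V_z=N^{-2}S(z).
$$
With $\lambda=2^j$, define
$$
v_j(x)=\sum_{z\in\Gamma}\lambda V_z\big(\lambda(x-z)\big).
$$
This field is smooth, real, $\mathbb Z^2$-periodic and divergence free. Its Fourier coefficients are
$$
\hat v_j(k)=\lambda^{-1}\sum_{z\in\Gamma/\mathbb Z^2}e^{-2\pi ik\cdot z}\,\hat V_z(k/\lambda),
$$
so it is a $j$-block.

**Shrink the vortices.** Let $Q_z$ be the square of side $1/N$ centred at $z$. For $x\in Q_z$ and $z'\in\Gamma\setminus\{z\}$ we have $|x-z'|\ge|z-z'|/2$. Also $|V_{z'}(y)|\le C|y|^{-3}$ and $\sum_{z'\ne z}|z-z'|^{-3}<\infty$. Therefore
$$
v_j(x)=\lambda V_z\big(\lambda(x-z)\big)+O(\lambda^{-2})\qquad\text{uniformly on }Q_z. \tag{5}
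$$
The torus is tiled by $N^2$ such squares, and $\|\lambda V_z(\lambda\,\cdot)\|_{L^p(\mathbb R^2)}=\lambda^{1-2/p}\|V_z\|_{L^p(\mathbb R^2)}$. This proves (3).

For continuous $f$, (5) and dominated convergence give
$$
\int_{Q_z}f\,v_j\otimes v_j\,dx=\int_{\lambda Q_0}f\Big(z+\frac y\lambda\Big)\,(V_z\otimes V_z)(y)\,dy+O(\lambda^{-1})\;\longrightarrow\;N^{-2}f(z)S(z).
$$
Thus $v_j\otimes v_j\to\mu$ weakly. By (B), $\|R+v_j\otimes v_j\|\to\|R+\mu\|<\eta$, which proves (4). ∎

## 3. Proof of Theorem 1

For a smooth divergence-free field $v$, define the symmetric matrix field
$$
E(v)=v\otimes v-\nabla v-(\nabla v)^T .
$$
Integration by parts gives, for every smooth field $\phi$,
$$
\langle E(v),\nabla\phi\rangle=\langle v\otimes v,\nabla\phi\rangle+\langle v,\Delta\phi\rangle. \tag{6}
$$

**Construction.** We choose $j_n$-blocks $w_n$ with $0=j_0<j_1<\cdots$, and write $u_n=w_0+\dots+w_n$. Start from any nonzero $0$-block, for example $w_0=(c,-c)\sin2\pi(x_1+x_2)$ with $c\neq0$.

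For $n\ge1$, apply Lemma 4 with $R=E(u_{n-1})$ and $\eta=2^{-n}$. By (3), as $j\to\infty$ we have $v_j\to0$ in $L^p$ for each $p<2$, and $\|v_j\|_{\dot H^{-\epsilon}}\le2^{-j\epsilon}\|v_j\|_{L^2}\to0$ for each $\epsilon>0$. So we can take $w_n=v_{j_n}$, with $j_n>j_{n-1}$ so large that
$$
\|E(u_{n-1})+w_n\otimes w_n\|\le2^{-n} \tag{7}
$$
and
$$
\|w_n\|_{L^{2-1/n}}+\|w_n\|_{\dot H^{-1/n}}+\|w_n\|_{L^1}\sum_{l<n}\|w_l\|_{L^\infty}\le2^{-n}. \tag{8}
$$

**The limit.** Fix $\epsilon\in(0,1)$. For $n\ge1/\epsilon$, (8) gives $\|w_n\|_{L^{2-\epsilon}}+\|w_n\|_{\dot H^{-\epsilon}}\le2^{-n}$. Hence $u=\sum_nw_n$ converges in $L^{2-\epsilon}\cap\dot H^{-\epsilon}$ for every such $\epsilon$. The limit is real, divergence free and of mean zero.

Moreover $P_{j_n}u=w_n$, and all other $P_ju$ vanish. In particular $P_0u=w_0\ne0$. So $u$ is nonconstant, and different choices of $w_0$ give different fields $u$.

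**The error tends to zero.** For $n\ge1$,
$$
E(u_n)=\big[E(u_{n-1})+w_n\otimes w_n\big]+G_n,
$$
where
$$
G_n=\sum_{l<n}(w_l\otimes w_n+w_n\otimes w_l)-\nabla w_n-(\nabla w_n)^T .
$$
By (A), (8) and the identity $\|\nabla w_n\|=2\pi\|w_n\|_{\dot H^{-1}}$, we have $\|G_n\|\le C2^{-n}$ with an absolute constant $C$. Together with (7), this gives
$$
\|E(u_n)\|\le (C+1)\,2^{-n}\qquad(n\ge1). \tag{9}
$$

**The paraproduct converges.** The sum in (1), with $s=-2$, is $\sum_{l,n}\|w_l\otimes w_n\|$. Its off-diagonal part is finite by (A) and (8). On the diagonal, (7) gives
$$
\|w_n\otimes w_n\|\le\|E(u_{n-1})\|+2^{-n}\qquad(n\ge1),
$$
which is summable by (9). Thus (1) holds, and $u_n\otimes u_n\to u\otimes u$ in $\dot H^{-2}$.

**The equation holds.** Put $v=u_n$ in (6) and let $n\to\infty$. Since $\nabla\phi$ is smooth and has mean zero, pairing with it is continuous for $\|\cdot\|$. The left side tends to $0$ by (9). The right side tends to $\langle u\otimes u,\nabla\phi\rangle+\langle u,\Delta\phi\rangle$. This proves (2), and with it Theorem 1. ∎

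**Remark.** We did not use $\operatorname{div}\phi=0$, so the pressure is constant.

The density statement remarked on in [1] also follows. Let $w_0$ be any real, mean-zero, divergence-free trigonometric polynomial, and take $j_1$ beyond the finitely many $j$ with $P_jw_0\ne0$. The products $P_jw_0\otimes w_n$ are summable in (1) because $\sum_n\|w_n\|_{L^1}<\infty$, so the proof still applies. For any fixed $\epsilon$, choosing the $j_n$ large makes $u-w_0$ as small as we wish in $L^{2-\epsilon}\cap\dot H^{-\epsilon}$.

## 4. Proof of Theorem 2

We repeat the construction, but add several blocks at each stage. The blocks are still numbered $w_0,w_1,w_2,\dots$ in order of increasing frequency. Now $u_n$ denotes the sum of all blocks chosen through stage $n$, with $u_0=w_0$.

At stage $n\ge1$, let $v_j$ and $C_n$ be the blocks and the constant given by Lemma 4 for $R=E(u_{n-1})$ and $\eta=2^{-n}$. Put $q_n=2+1/n$, and choose $K_n\in\mathbb N$ so large that
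$$
C_nK_n^{1/q_n-1/2}\le2^{-n}. \tag{10}
$$
Append $K_n$ blocks of the form $w_m=K_n^{-1/2}v_{j_m}$, one after another. Each time, take $j_m>j_{m-1}$ so large that (4) holds for $j=j_m$ and (8) holds with $m$ in place of $n$. Let $I_n$ be the set of these $K_n$ indices $m$. Every $m\in I_n$ satisfies $m\ge n$.

Averaging (4) over $m\in I_n$ and using the triangle inequality, we get
$$
\Big\|E(u_{n-1})+\sum_{m\in I_n}w_m\otimes w_m\Big\|\le2^{-n},\qquad
\sum_{m\in I_n}\|w_m\otimes w_m\|\le\|E(u_{n-1})\|+2^{-n}. \tag{11}
$$
With $G_m$ as in Section 3, we still have $\|G_m\|\le C2^{-m}$, and
$$
E(u_n)=E(u_{n-1})+\sum_{m\in I_n}w_m\otimes w_m+\sum_{m\in I_n}G_m .
$$
Hence $\|E(u_n)\|\le(2C+1)2^{-n}$.

By (11), the diagonal part of (1) is therefore finite. As before, (8) controls the off-diagonal part and gives convergence of $u=\sum_m w_m$ in every $L^{2-\epsilon}\cap\dot H^{-\epsilon}$. Passing to the limit in (6) shows that $u$ is a solution, and $P_0u=w_0\neq0$.

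Finally, fix $p\in[1,\infty]$ and $q\in(2,\infty)$. For all but finitely many $n$ we have $q_n\le q$, and then (3) and (10) give
$$
\Big(\sum_{m\in I_n}\big(2^{j_m(2/p-1)}\|w_m\|_{L^p}\big)^q\Big)^{1/q}\le C_nK_n^{1/q-1/2}\le2^{-n}.
$$
Since $P_{j_m}u=w_m$ and all other $P_ju$ vanish, summing over $n$ proves Theorem 2. ∎
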